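\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\nn}{\nonumber}

\title{Signature change without symmetry in Cartan gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Cartan gravity the signature of the metric is set by the sign of the norm $V^2$ of a dynamical $SO(1,4)$ Higgs field. Solutions which change signature and later approach Einstein gravity have been found numerically, assuming homogeneity and isotropy. We prove that such solutions exist without any symmetry. There is a polynomial action for which every real-analytic metric on every closed oriented three-manifold, once multiplied by a large constant, is the geometry of a surface of signature change. The gauge and Higgs fields are analytic across this surface. To its future the metric remains Lorentzian, the expansion becomes that of de Sitter space, the torsion decays and $V^2$ tends to a constant. The solutions depend on six free functions of three variables, the number appropriate to a graviton and a scalar. The choice of action matters. In the model used for the numerical solutions, we show that gravitational waves of one helicity grow at a rate proportional to the $3/2$ power of the wavenumber, so that the linearized initial value problem fails even for analytic data.
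\end{abstract}

\section{Introduction}

The proposal that the universe began in a Euclidean phase came from quantum cosmology \cite{HH}, and it soon raised the question of whether the signature of the metric can change classically. The Einstein equations do admit Friedmann--Robertson--Walker (FRW) solutions in which the squared lapse is made to change sign \cite{Ellis,DT}. Kossowski and Kriele obtained local analytic solutions of this kind without symmetry \cite{KK}, and the FRW examples have recently been extended to scalar-tensor gravity \cite{Hey}. In these constructions the change of signature is part of the ansatz.

Cartan gravity offers a dynamical alternative. It is the de Sitter gauge theory of \cite{MM,SW} with the norm $V^2$ of the symmetry breaking field left free \cite{WZ}. The metric is a derived object, Lorentzian where $V^2>0$ and Euclidean where $V^2<0$. Magueijo, Rodr\'iguez-V\'azquez, Westman and Z\l o\'snik \cite{MRWZ} found FRW solutions in which the equations of motion carry $V^2$ through zero. For their simplest action the solution is exact, but $V^2$ never settles down. For an action with two terms, the $a_1$--$b_2$ model, they found numerically closed universes which change signature and then approach General Relativity with a cosmological constant. They left open the behaviour of perturbations, and the question of what other actions allow.

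To our knowledge no such solution has since been constructed outside FRW symmetry. The FRW results are reviewed in \cite{WZ2}, and recent work on similar actions concerns the Lorentzian phase \cite{Add}. The closest study of perturbations is \cite{Alex}, which finds chiral dispersion of gravitational waves in a Lorentzian first order theory with Euler and Pontryagin couplings.

Here we remove the symmetry assumption and replace numerical evidence by proof. We first show that the $a_1$--$b_2$ model does not tolerate general perturbations. We then identify a family of polynomial actions free of this obstruction, and construct signature-changing solutions with arbitrary closed oriented spatial topology and with all degrees of freedom excited. For a suitable member of the family these solutions exist for infinite proper time and approach de Sitter expansion.

Section \ref{action} recalls the theory and Section \ref{split} decomposes it into space and time. Section \ref{waves} treats gravitational waves in the $a_1$--$b_2$ model. The new actions are introduced in Section \ref{tuned}, and the main theorem is stated and proved in Section \ref{main}. Two longer calculations are given in the appendices.

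\section{Polynomial action and metric tensor}\label{action}

The fields are an $SO(1,4)$ connection $A^{ab}$, with curvature $F^{ab}$, and a Higgs field $V^a$. We take $\eta_{ab}=\mathrm{diag}(-1,1,1,1,1)$ and $\epsilon_{01234}=1$, and write $v\equiv V^aV_a$. The action is that of \cite{WZ,MRWZ}, with their coefficient $a_2$ set to zero:
\begin{align}
S=\int\Big(&a_1\epsilon_{abcde}V^eF^{ab}F^{cd}+a_3F^{ab}F_{ab}+b_1\epsilon_{abcde}V^eDV^aDV^bF^{cd}\nn\\
&+b_2V_aV_cDV^aDV_dF^{cd}+b_3DV_aDV_bF^{ab}+c_1\epsilon_{abcde}V^eDV^aDV^bDV^cDV^d\Big).\label{S}
\end{align}
Wedge products are understood, and the coefficients are polynomials in $v$. The metric is
\begin{equation}
g_{\mu\nu}=\left(\eta_{ab}-V_aV_b/v\right)D_\mu V^aD_\nu V^b .
\end{equation}
As in \cite{MRWZ}, a solution is a smooth pair $(A,V)$ which satisfies the Euler--Lagrange equations. These are polynomial in $V$, $DV$ and $F$, so they make sense at $v=0$ although $g$ does not.

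Let $\cE_a=0$ be the equation obtained by varying $V^a$. Where $dv\neq0$ it follows from the equation for $A^{ab}$. Indeed, when the latter holds, gauge invariance gives $V_{[a}\cE_{b]}=0$ and diffeomorphism invariance gives $\cE_aD_\mu V^a=0$. Hence $\cE_a=\cE V_a$ with $\cE\,\partial_\mu v=0$.

\section{Beyond FRW symmetry}\label{split}

We use $v$ itself as time, on a manifold $I\times\Sigma$ with $I$ an interval. Dots on fields and primes on couplings both denote $\partial_v$. With $i,j,k=1,2,3$ we put
\begin{gather}
V^a=\left(\tfrac{1-v}2,0,0,0,\tfrac{1+v}2\right),\qquad A^{ij}=-\epsilon^{ijk}\omega^k,\qquad A^{04}=n\,dv,\nn\\
A^{i0}=-e^i+\tfrac{1+v}2P^i,\qquad A^{i4}=e^i+\tfrac{1-v}2P^i.\label{gauge}
\end{gather}
These variables are regular at $v=0$. We have $DV^i=e^i$ and
\begin{equation}
g=-\frac{N^2}{4v}\,dv^2+e^i\otimes e^i,\qquad N\equiv1-2vn.\label{metric}
\end{equation}
We assume that $e^i$ restricts to a coframe on each slice.

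The only condition placed on $A^{ab}$ is that $A^{04}$ has no spatial part, and no equation is lost by imposing it in the action. To see this, let $\bar V^a=(V^4,0,0,0,V^0)$. The gauge transformations with parameters $\varsigma^{[a}\bar V^{b]}$, where $\varsigma^0=\varsigma^4=0$, preserve $V^a$ and shift $A^{04}$ by a multiple of $\varsigma^ie^i$. Their Noether identities therefore express the omitted equations in terms of the others.

For $\mathbb R^3$-valued forms we write
\[
\alpha\cdot\beta=\alpha^i\beta^i,\qquad(\alpha\times\beta)^i=\epsilon^{ijk}\alpha^j\beta^k,\qquad[\alpha\beta\chi]=\alpha\cdot(\beta\times\chi).
\]
On one-forms the last two products are symmetric, and $\alpha\times(\beta\times\beta)=2\beta\,(\beta\cdot\alpha)$. On such forms $D=d+\omega\times$, and we set $R=d\omega+\frac12\omega\times\omega$ and $\CS(\omega)=\omega\cdot d\omega+\frac13[\omega\omega\omega]$.

From now on $e,P,\omega$ and $d$ are spatial. The time components $e_v,P_v,\omega_v$ are Lagrange multipliers. Leaving them aside, Appendix \ref{reduction} shows that $S=\int dv\int_\Sigma L$ up to boundary terms, where
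\begin{align}
L={}&-2\gamma[eP\dot e]-b_3[ee\dot\omega]-4(a_1+2va_1')\left(P\cdot R-\tfrac v6[PPP]\right)\nn\\
&+(8a_1'+2b_1+2n\gamma)\left(e\cdot R-\tfrac v2[ePP]\right)-a_3'\left(2\CS(\omega)+4e\cdot DP-2vP\cdot DP\right)\nn\\
&-b_3N\,e\cdot DP-\left(2nb_3+\tfrac12b_2\right)e\cdot De+(3b_1+2vb_1'+2n\gamma)[eeP]+U[eee]\label{L}
\end{align}
and
\begin{equation}
\gamma\equiv4a_1-2vb_1,\qquad U\equiv-\tfrac23b_1'-2nb_1-2Nc_1.
\end{equation}

An FRW configuration has $e=a\theta$, $P=pe$ and $\omega=\Gamma+ce$. Here $\theta$ is a fixed orthonormal coframe of a space of constant curvature, $\Gamma$ is its Levi-Civita connection, and $a,p,c,n$ depend only on $v$. The contorsion scalar $C$ of \cite{MRWZ} is $ac$.

\section{Gravitational waves in the $a_1$--$b_2$ model}\label{waves}

Let $a_1$ and $b_2$ be non-zero constants, normalized so that $a_1=1/4$, and let the other couplings vanish. We label transverse traceless modes by their eigenvalue $q$ under the curl. Its sign is the helicity and its modulus is the comoving wavenumber.

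\begin{proposition}\label{ill}
Consider an FRW solution of this model on $S^3$ or on a flat torus, over an interval $[v_1,v_2]$ on which $v$ is a time coordinate and $a>0$. Then $c\neq0$, and for $cq>0$ with $|q|$ large there are tensor modes which grow by at least the factor
\begin{equation}
\exp\left(|q|^{3/2}\int_{v_1}^{v_2}\sqrt{\frac{|c|}{2a^3}}\,dv-O(|q|)\right).\label{growth}
\end{equation}
There are real-analytic linearized data at $v_1$ which have no solution, even as distributions, on any interval $[v_1,v_1+\epsilon]$.
\end{proposition}

\begin{proof}
Up to boundary terms and terms without derivatives which involve only $e$, $P$ and $n$, (\ref{L}) is
\[
[ee\dot P]+(2ne-P)\cdot R-\tfrac12b_2\,e\cdot De .
\]
Varying $\omega$ gives $(2n-p)c=b_2/2$ on the background, so $c\neq0$.

Tensor modes are gauge invariant and decouple from the other modes and from the multipliers. Regard one of them as an $\mathbb R^3$-valued one-form $t$, normalized by $\int[\theta tt]=-1$, so that $\int t\cdot(dt+\Gamma\times t)=q$. Put $\delta e=\xi t$, $\delta(2ne-P)=\eta t$ and $\delta\omega=wt$. The quadratic Lagrangian is
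\[
L_2=2a\xi\dot\eta+q\eta w-\frac{b_2}2q\xi^2-\frac{ab_2}{4c}w^2+w\,l_1(\xi,\eta)+l_2(\xi,\eta),
\]
where $l_1$ is linear, $l_2$ is quadratic, and neither depends on $q$. Eliminating $w$ and setting $\xi=|q|^{1/2}\hat\xi$ gives
\[
\frac{d}{dv}\begin{pmatrix}\eta\\ \hat\xi\end{pmatrix}
=\left[|q|^{3/2}\begin{pmatrix}0&b_2\,\mathrm{sign}(q)/(2a)\\ c/(a^2b_2)&0\end{pmatrix}+O(|q|)\right]\begin{pmatrix}\eta\\ \hat\xi\end{pmatrix}.
\]
For $cq>0$ the displayed matrix has eigenvalues $\pm\Omega$, with $\Omega=\sqrt{|c|/2a^3}$. It is diagonalized by a smooth transformation independent of $|q|$. The new components $Z_\pm$ satisfy
\[
\frac d{dv}(Z_+^2-Z_-^2)\geq\left(2\Omega|q|^{3/2}-O(|q|)\right)(Z_+^2+Z_-^2).
\]
Starting with $Z_-=0$ gives (\ref{growth}). A sum of such modes with initial amplitudes $\exp(-|q|^{5/4})$ is analytic, but its amplitudes at any later time grow faster than every power of $|q|$.
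\end{proof}

The instability is present in both signatures. It affects all the signature-changing solutions of this model in \cite{MRWZ}.

\section{Adding other terms to the action}\label{tuned}

\subsection{Couplings and equations of motion}

Let $\gamma$, $m$ and $c_1$ be polynomials in $v$ with $\gamma(0)=m(0)=1$, and put $\kappa=(m\gamma-1)/v$. We fix the other couplings by
\begin{equation}
a_1+2va_1'=\frac m4(\gamma^2-v),\quad b_1=\frac{4a_1-\gamma}{2v},\quad a_3'=\frac{m\gamma}2,\quad b_2=-2\kappa,\quad b_3=-1.\label{couplings}
\end{equation}
The first equation has a unique polynomial solution, with $a_1(0)=1/4$, so all the couplings are polynomials. The simplest case is $\gamma=m=1$:
\begin{equation}
a_1=\tfrac14-\tfrac v{12},\qquad a_3=\tfrac v2,\qquad b_1=-\tfrac16,\qquad b_2=0,\qquad b_3=-1.\label{simple}
\end{equation}
We use the abbreviations
\[
\rho=\gamma^2+v,\qquad\zeta=m+\gamma\kappa+2\gamma',\qquad u=4vc_1-2b_1,
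\]
and work where $m>0$ and $\rho>0$. We replace $\omega$ and $n$ by
\[
\cA=\omega+\gamma P,\qquad\sigma=(2n+\kappa)/m,\qquad\text{so that}\quad N=m(\gamma-v\sigma).
\]
The field $\cA$ is a version of the Ashtekar--Barbero connection \cite{Barbero} with a variable Immirzi parameter (compare \cite{CM}), arranged to be regular at $v=0$. Let $\nabla$ be its covariant exterior derivative and $\cF$ its curvature. With the multipliers restored, the Lagrangian becomes (Appendix \ref{reduction})
\begin{align}
L={}&(e\times e)\cdot(\dot\cA-\nabla\cA_v)+2(e_v\times e)\cdot\cF+\Lambda\,(e\cdot P)-\tfrac\zeta2[eeP]+U[eee]\nn\\
&+m\Big\{-\gamma\,\CS(\cA)+(\gamma\sigma-1)e\cdot\cF+\sigma e\cdot\nabla e+\rho P\cdot(\cF-\sigma\nabla e)\nn\\
&\qquad\quad-\tfrac{\rho^2}6[PPP]+\tfrac\rho2(1+\gamma\sigma)[ePP]\Big\}.\label{LA}
\end{align}
The one-form $\Lambda$ is a multiplier which replaces $\lambda\equiv P_v$. We choose $e_v=\cA_v=0$, in which case
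\begin{equation}
\omega_v=-\gamma\lambda,\qquad\Lambda=-\rho\,(2\lambda\cdot e+m\,d\sigma).\label{mult}
\end{equation}

Varying $\cA_v$ and $e_v$ gives the constraints
\begin{equation}
\nabla(e\times e)=0,\qquad e\times\cF=0.\label{con}
\end{equation}
Varying $\cA$ and $e$ gives the evolution equations
\begin{align}
2e\times\dot e&=m\left\{\nabla\big((\gamma\sigma-1)e+\rho P\big)-2\gamma\cF+\sigma e\times e-\rho\sigma e\times P\right\},\label{ev1}\\
2e\times\dot\cA&=-m\left\{(\gamma\sigma-1)\cF+\sigma\nabla e+\nabla(\sigma e-\rho\sigma P)+\tfrac\rho2(1+\gamma\sigma)P\times P\right\}\nn\\
&\quad+\zeta e\times P-3Ue\times e+\Lambda P.\label{ev2}
\end{align}
They can be solved for the velocities, because $e\times$ is an isomorphism from one-forms to two-forms. Varying $P$, $\Lambda$ and $\sigma$ gives
\begin{gather}
m\rho\left\{\cF-\sigma\nabla e-\tfrac\rho2P\times P+(1+\gamma\sigma)e\times P\right\}-\tfrac\zeta2e\times e+\Lambda e=0,\label{aux1}\\
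e\cdot P=0,\qquad\gamma e\cdot\cF+(e-\rho P)\cdot\nabla e+\tfrac12\rho\gamma[ePP]+\tfrac12u[eee]=0.\label{aux2}
\end{gather}
These equations are algebraic in $(P,\Lambda,\sigma)$.

\subsection{Flat FRW solutions}

Take $e=a\,d\mathbf x$, $\cA=ye$ and $P=pe$, with $a(0)=1$. Then $c=y-\gamma p$. The Lagrangian reduces to $6a^3(\frac23\dot y+\ell)$, where
\[
\ell=m\left\{-\tfrac\gamma3y^3+\tfrac12(\gamma\sigma-1)y^2+\sigma y+\rho p\left(\tfrac12y^2-\sigma y\right)-\tfrac{\rho^2}6p^3+\tfrac\rho2(1+\gamma\sigma)p^2\right\}-\tfrac\zeta2p+U.
\]
With subscripts denoting partial derivatives, the equations are
\begin{equation}
\dot y=-\tfrac32\ell,\qquad H\equiv\dot a/a=\tfrac12\ell_y,\qquad\ell_p=0,\qquad\cC=0,\label{frw}
\end{equation}
where $\cC\equiv2\ell_\sigma/m=\gamma y^2+2y-2\rho py+\rho\gamma p^2+u$. Define $x=\rho p-1-\gamma\sigma$ and $K=1-vp$. Then
\begin{equation}
\ell_{pp}=-m\rho x,\qquad\ell_{p\sigma}=-m\rho c,\qquad\ell_{\sigma\sigma}=0.\label{hess}
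\end{equation}

We call a solution \emph{regular} if $m,\rho,N>0$ and $c,x\neq0$. At $v=0$ we have $N=1$, and the last two equations in (\ref{frw}) become
\begin{equation}
c^2+2y+u=0,\qquad2cx=u+\zeta.\label{zero}
\end{equation}
So if $u(0)+\zeta(0)\neq0$, every value $c(0)\neq0$ gives a regular solution on an interval around $v=0$. For (\ref{simple}) we have $u(0)+\zeta(0)=4/3$.

Consider a regular solution on $[v_-,v_*)$, where $v_-<0<v_*<\infty$, and put $s=v_*-v$. We say that it \emph{ends in de Sitter space} if, as $s\to0$,
\begin{itemize}
\item $m$ and $\rho$ have positive limits, $y$ and $p$ have finite limits, and $K\to K_*<0$;
\item $c/s^2$, $s^2x$ and $s^2N$ have finite non-zero limits.
\end{itemize}
In that case (\ref{frw}) gives
\begin{equation}
H=-\frac{N}{2v}(K+\gamma c)+O(1).\label{H}
\end{equation}
Thus $s^2H$ has a positive limit, and $a$ grows faster than any power of $1/s$. The proper time $\int N\,dv/(2\sqrt v)$ diverges, and the Hubble rate in proper time tends to $H_*=|K_*|/\sqrt{v_*}$.

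\begin{proposition}\label{back}
For $\gamma=1-v/4$ there are polynomials $m$ and $c_1$ for which (\ref{frw}) has a regular solution that ends in de Sitter space, with $v_*=8$.
\end{proposition}

The proof is in Appendix \ref{background}.

\subsection{A first order evolution system}

We return to general fields. Write $\cA=ye$, where $y$ is now a matrix, and let $r$ be the list of components of $de,d\cA,dP,d\sigma$ in the coframe $e$. A flat FRW solution has $r=0$ and $y$ equal to a multiple $\bar y(v)$ of the identity.

Near a regular FRW solution, (\ref{aux1}) and (\ref{aux2}) determine the components of $(P,\Lambda,\sigma)$ as analytic functions of $v$, $y$ and the components of $de,d\cA$. Indeed their Jacobian splits under rotations into three invertible blocks:
\begin{itemize}
\item on the symmetric traceless part of $P$ it is proportional to $m\rho x$;
\item the antisymmetric part of $P$ is fixed by $e\cdot P=0$, after which (\ref{aux1}) fixes $\Lambda$;
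\item on the trace of $P$ and on $\sigma$ it is given by (\ref{hess}), with determinant $-(m\rho c)^2$.
\end{itemize}
After this substitution (\ref{ev1}) and (\ref{ev2}) contain second spatial derivatives of $e$ and $\cA$, so the Cauchy--Kovalevskaya theorem does not apply to them. The purpose of (\ref{couplings}) is to make this loss of a derivative only apparent.

\begin{lemma}
Near a regular FRW solution there are analytic functions $\Phi_e,\Phi_\cA,\Phi_P,\Phi_\sigma$ of $(v,y,r)$, the first three matrix-valued, such that every solution of (\ref{con})--(\ref{aux2}) satisfies
\begin{equation}
\dot e=\Phi_ee,\qquad\dot\cA=\Phi_\cA e,\qquad\dot P-d\lambda=\Phi_Pe,\qquad\dot\sigma=\Phi_\sigma.\label{Phi}
\end{equation}
The same holds for solutions which are formal power series in $v$.
\end{lemma}

\begin{proof}
Call a form \emph{allowed} if its components are analytic functions of $(v,y,r)$. Equations (\ref{ev1}) and (\ref{ev2}) show that $\dot e$ and $\dot\cA$ are allowed. We take them as the definitions of $\Phi_e$ and $\Phi_\cA$, without using (\ref{con}).

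Apply $e\times$ to (\ref{aux1}). By (\ref{con}) and $e\cdot P=0$, only the last term survives. Hence $\Lambda=0$, and (\ref{mult}) gives $2\lambda\cdot e=-m\,d\sigma$. In particular $\lambda$ is allowed.

Put $X=\rho P-(1+\gamma\sigma)e$, which equals $xe$ on the background. Subtracting $\sigma$ times (\ref{ev1}) from (\ref{ev2}) gives
\[
2e\times(\dot\cA-\sigma\dot e)=m(1+\gamma\sigma)\left(\cF-\sigma\nabla e-\tfrac\rho2P\times P\right)+m\,d\sigma\,X+\dots
\]
The dots stand for multiples of $e\times P$ and $e\times e$ with coefficients depending on $(v,\sigma)$. By (\ref{aux1}) the first term on the right is also of this kind. Since $e\cdot X=0$, the second equals $2e\times(\lambda\times X)$. Therefore
\begin{equation}
\dot\cA-\sigma\dot e=\lambda\times X+\alpha_1(v,\sigma)X+\alpha_2(v,\sigma)e.\label{key}
\end{equation}

Next write (\ref{aux1}) as $\rho(\cF-\sigma\nabla e)=\frac12X\times X+\alpha_0(v,\sigma)\,e\times e$, and differentiate it using
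\[
\partial_v(\cF-\sigma\nabla e)=\nabla(\dot\cA-\sigma\dot e)+d\sigma\,\dot e-\sigma\dot\cA\times e-\dot\sigma\nabla e.
\]
By (\ref{key}), the first term on the right is $X\times\nabla\lambda$ plus allowed terms. So $X\times(\dot X-\rho\nabla\lambda)$ is affine in $\dot\sigma$ with allowed coefficients. As $x\neq0$, the map $X\times$ is invertible, and we obtain
\begin{equation}
\dot P-d\lambda=\Psi_0+\dot\sigma\,\Psi_1\label{Pdot}
\end{equation}
with $\Psi_0$ and $\Psi_1$ allowed.

It remains to find $\dot\sigma$. By Sections \ref{action} and \ref{split}, the Higgs equation $\bar V^a\cE_a=0$ holds. It is a four-form polynomial in $V,DV,F$, so it is affine in the time derivatives which occur in $F$. In the gauge (\ref{gauge}), with (\ref{mult}), these occur only through $\dot e$, $\dot\cA$ and $\dot P-d\lambda$, and everything else in $F$ is allowed. Inserting (\ref{Pdot}) gives
\[
\cE^{(0)}+\dot\sigma\,\cE^{(1)}=0
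\]
with allowed coefficients. We must check that $\cE^{(1)}\neq0$ on the background.

On FRW fields, the Noether identity for boosts in the $(0,4)$ plane says that $\bar V^a\cE_a$ equals $\pm\partial_v(\partial L/\partial n)=\pm\partial_v(6a^3\cC)$, plus a combination of the Euler--Lagrange expressions for $a,y,p$. Those expressions contain neither $\dot p$ nor $\dot\sigma$. Equation (\ref{Pdot}) comes from $\partial_v\ell_p=0$, so by (\ref{hess}) it gives $\partial\dot p/\partial\dot\sigma=-c/x$. Since $\cC_p=-2\rho c$ and $\cC_\sigma=0$, we find $\cE^{(1)}=\pm12a^3\rho c^2/x\neq0$.
\end{proof}

Taking the exterior derivative of (\ref{Phi}) removes $\lambda$:
\begin{equation}
\partial_v(de,\,d\cA,\,dP,\,d\sigma)=d(\Phi_ee,\,\Phi_\cA e,\,\Phi_Pe,\,\Phi_\sigma).\label{dPhi}
\end{equation}
Together with the first two equations in (\ref{Phi}), this is a closed first order system for $(e,y,r)$.

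\section{Classical signature change without symmetry}\label{main}

\begin{theorem}
Let the couplings be given by (\ref{couplings}). Take a regular flat FRW solution on an interval $I$, and suppose either that $I$ is compact with $0$ in its interior, or that the solution ends in de Sitter space.

Let $(\Sigma,h)$ be a closed oriented real-analytic Riemannian three-manifold, with analytic orthonormal coframe $\theta$ and Levi-Civita connection $\Gamma$. Let $\pi$ be an analytic symmetric tensor with $\mathrm{div}\,\pi=d\,\mathrm{tr}\,\pi$. Then for all sufficiently small $\varepsilon>0$ the action (\ref{S}) has a real-analytic solution $(A,V)$ on $I\times\Sigma$, with $V^2=v$ and
\begin{equation}
e=\theta/\varepsilon,\qquad\cA=\Gamma+\bar y(0)\,e+\pi\theta\qquad\text{at }v=0.\label{data}
\end{equation}
Its metric is
\[
g=-\frac{N^2}{4v}\,dv^2+\frac{a(v)^2}{\varepsilon^2}\,h_v,\qquad h_0=h,
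\]
where $N>0$, each $h_v$ is positive definite, and $a$ is the FRW scale factor. Thus $g$ is Euclidean for $v<0$ and Lorentzian for $v>0$.

If the FRW solution ends in de Sitter space, then as $v\to v_*$ the following hold uniformly on $\Sigma$. The proper time along the normal curves diverges, $h_v$ converges to an analytic metric, the principal curvatures of the slices tend to $H_*$, and the torsion tends to zero.
\end{theorem}

A coframe $\theta$ always exists, since an oriented three-manifold is parallelizable and a smooth coframe can be approximated by an analytic one and orthonormalized. One can always take $\pi=0$. Proposition \ref{back} supplies a single polynomial action for which the whole conclusion holds for every $(\Sigma,h)$.

The proof uses the long-wavelength picture of an inflating universe \cite{long}, in which each point follows the homogeneous equations. It is made rigorous by a weighted-norm form of the Cauchy--Kovalevskaya argument \cite{CK}.

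\begin{proof}
When $I$ is compact we put $s=1$. The constants $C$ and $\nu$ are independent of $\varepsilon$ and may increase from line to line.

\emph{1. A formal solution.} The data (\ref{data}) satisfy (\ref{con}): the first constraint is the symmetry of $\pi$, and the second is then $\mathrm{div}\,\pi=d\,\mathrm{tr}\,\pi$. They have $y-\bar y=O(\varepsilon)$ and $r=O(\varepsilon)$, so $(P,\Lambda,\sigma)$ can be eliminated. Equations (\ref{ev1}) and (\ref{ev2}) then determine a unique formal power series in $v$. It satisfies (\ref{con}) to all orders, because the constraints are equivalent to the vanishing of the Noether charges for time-independent rotations and spatial diffeomorphisms. By the Lemma it satisfies (\ref{Phi}) and (\ref{dPhi}).

\emph{2. Behaviour near the background.} The functions $\Phi$, and the components of $P$ and $\sigma$, arise from polynomial equations with bounded coefficients. These equations are solved near a point of size $O(s^{-2})$, at which the inverse Jacobians are bounded by a power of $1/s$. By the implicit function theorem and Cauchy's estimates, the functions are holomorphic for
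\begin{equation}
|y-\bar y|+|r|\leq s^\nu/C,\label{ball}
\end{equation}
and they and their first two derivatives in $(y,r)$ are $O(s^{-\nu})$ there.

We have $\dot y=\Phi_\cA-y\Phi_e$. We claim that
\begin{equation}
\Phi_\cA-y\Phi_e=\dot{\bar y}-3H(y-\bar y)+O\big(s^{-\nu}(|y-\bar y|^2+|r|)\big).\label{damp}
\end{equation}
At $r=0$ the evolution is that of homogeneous fields $e=E\,d\mathbf x$. Their Lagrangian is invariant under $SL(3,\mathbb R)$ acting on $\mathbf x$, and the conserved charge is the traceless part of $(\det E)E^{-1}yE$. So at linear order the traceless part of $y$ is proportional to $a^{-3}$. By isotropy the trace decouples at this order. It obeys the linearization of (\ref{frw}), whose coefficient is $-\frac32\ell_y=-3H$. This proves (\ref{damp}).

\emph{3. Rescaling.} Put $\delta=(\varepsilon/a)^{1/4}$, so that $\dot\delta=-H\delta/4$, and write
\[
e=\delta^{-4}E\theta,\qquad y=\bar y+\delta\,\eta .
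\]
Let $\varrho$ be the list of components of $\delta^5de$, $\delta^5d\cA$, $\delta^5dP$ and $\delta\,d\sigma$ in the fixed coframe $\theta$. Then $r=\delta^3Q(E)\varrho$, where the matrix $Q$ is polynomial in $E^{-1}$. We regard $z=(E-1,\eta,\varrho)$ as independent unknowns. By (\ref{Phi}), (\ref{dPhi}) and (\ref{damp}),
\begin{align*}
\dot E&=(\Phi_e-H)E=O(\delta s^{-\nu}),&\dot\eta&=-\tfrac{11}4H\eta+O(\delta s^{-\nu}),\\
\partial_v(\delta^5de)&=-\tfrac54H\,\delta^5de+\delta\,d(\Phi_eE\theta),&\partial_v(\delta\,d\sigma)&=-\tfrac14H\,\delta\,d\sigma+\delta\,d\Phi_\sigma .
\end{align*}
The equations for $d\cA$ and $dP$ have the same form as that for $de$. Altogether
\begin{equation}
\dot z=-H\mathcal Dz+G(v,\mathbf x,z,\partial z),\label{z}
\end{equation}
where $\mathcal D$ is a constant non-negative diagonal matrix, $\partial$ denotes derivatives along the frame dual to $\theta$, and $G$ is affine in $\partial z$.

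Since $a$ grows faster than any power of $1/s$, we have $\delta s^{-\nu}=O(\varepsilon^{1/4})$ uniformly on $I$, for every fixed $\nu$. So for small $\varepsilon$, condition (\ref{ball}) holds on a fixed complex ball $|z|<2z_0$ on which $E$ is invertible. Let $\Sigma_R$ be the complex tube of radius $R$ about $\Sigma$. Choose $R_0$ so that $\theta$ and $\pi$ extend holomorphically beyond $\Sigma_{R_0}$, with $\theta$ invertible. For $\mathbf x\in\Sigma_{R_0}$ and $|z|<2z_0$, the coefficients of $G$ are holomorphic and bounded by $b(v)=C\delta s^{-\nu}$, and
\[
B\equiv\int_Ib\,dv=O(\varepsilon^{1/4}).
\]
The initial values of $z$ and $\partial z$ are also $O(\varepsilon^{1/4})$ on $\Sigma_{R_0}$.

\emph{4. Existence on all of $I$.} Write (\ref{z}) as
\begin{equation}
z(v)=a(v)^{-\mathcal D}z(0)+\int_0^v\left(\frac{a(v')}{a(v)}\right)^{\mathcal D}G\,dv'.\label{int}
\end{equation}
The matrix factors are bounded, because $a$ is increasing near $v_*$. Let $|\cdot|_R$ be the supremum over $\Sigma_R$, and define
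\[
\Delta=R_0-R-\frac{R_0}{2B}\left|\int_0^vb\,dv'\right|,\qquad
\|z\|=\sup_{\Delta>0}\left(|z(v)|_R+\Delta^{1/2}|\partial z(v)|_R\right).
\]
We use the Banach space of functions with finite norm which are continuous in $v$ and holomorphic in $\mathbf x$.

If $\|z\|,\|\tilde z\|\leq z_0$, the corresponding values of $G$ differ by at most $Cb\Delta^{-1/2}\|z-\tilde z\|$ on $\Sigma_R$. By Cauchy's estimate on $\Sigma_{R+\Delta/2}$, their spatial derivatives differ by at most $Cb\Delta^{-3/2}\|z-\tilde z\|$. Now $b\,|dv|=(2B/R_0)|d\Delta|$. Integrating these two bounds therefore gives $CB\|z-\tilde z\|$ and $CB\Delta^{-1/2}\|z-\tilde z\|$.

So the right side of (\ref{int}) has Lipschitz constant $O(B)$. By the same estimates it maps $0$ to an element of norm $O(\varepsilon^{1/4})$. For small $\varepsilon$ it is a contraction of the ball $\|z\|\leq z_0$. Its fixed point is real on $\Sigma$, is defined on $I\times\Sigma_{R_0/2}$, and has $\|z\|=O(\varepsilon^{1/4})$.

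\emph{5. The field equations.} The coefficients of (\ref{z}) are analytic in $v$. Near each time the Cauchy--Kovalevskaya theorem gives an analytic solution with the same values as $z$ at that time, and the contraction estimate identifies it with $z$. So $z$ is analytic on $I\times\Sigma$.

Equation (\ref{z}) determines the Taylor series of $z$ at $v=0$, which must therefore be the formal solution of Step 1. Reconstruct $(A,V)$ from $z$ using (\ref{aux1}), (\ref{aux2}), (\ref{mult}) and (\ref{gauge}). All the Euler--Lagrange expressions of (\ref{S}) are analytic and vanish to infinite order at $v=0$. Hence they vanish identically.

\emph{6. Geometry.} We have $h_v=(E\theta)^i\otimes(E\theta)^i$, with $E$ close to the identity. As $\dot E$ is integrable on the tube, $h_v$ has an analytic limit. The quantities $N$, $\Phi_e$ and the components of the torsion differ from their FRW values by $O(\delta s^{-\nu})$, which is uniformly small and tends to zero at $v_*$. This gives $N>0$ and the divergence of the proper time.

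The principal curvatures are the eigenvalues of $(\sqrt v/N)(\Phi_e+\Phi_e^T)$, which tend to $H_*$ by (\ref{H}). In an orthonormal frame the FRW torsion has two components, proportional to $c$ and to $(H+NK/2v)/N$. Both tend to zero, again by (\ref{H}).
\end{proof}

\subsection{Interpretation of results}

The pair $(h,\pi)$ contains twelve functions, subject to three constraints and three coordinate choices. This leaves six, as expected for two graviton polarizations and the scalar $V^2$. No degree of freedom has been frozen, since every solution of (\ref{con}) at $v=0$ with invertible $e$ has the form (\ref{data}). The surface $V^2=0$ is defined invariantly, so the solution has no continuous spacetime symmetry if $h$ has none.

The bound on $\varepsilon$ depends on the data only through bounds on their holomorphic extensions. The whole history, from the Euclidean phase to de Sitter expansion, therefore survives any sufficiently small analytic perturbation of the data which respects the constraints.

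In Proposition \ref{back} the function $\gamma$ changes sign. In the notation of \cite{MRWZ}, the coefficient of the Palatini term corresponds to $16\pi G=-\sqrt v/\gamma$. It is positive at late times, and $1/G$ passes through zero at $v=4$. The solutions are regular there, because the evolution equations require $\rho=\gamma^2+v$ to be non-zero rather than $\gamma$.

\section{Discussion}

Dynamical signature change followed by a return to Einstein gravity was previously supported by numerical FRW solutions. We have shown that it occurs, for a polynomial action, on every closed oriented three-manifold and for an open set of analytic data. We have also answered the question about perturbations raised in \cite{MRWZ} in the case of the $a_1$--$b_2$ model, whose FRW solutions are destroyed by short gravitational waves of one helicity. Inhomogeneities thus discriminate between actions which look equally acceptable in FRW symmetry.

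The results have definite limits. The data are analytic and of long wavelength, and we make no claim about well-posedness for smooth data or about the absence of ghosts. The Euclidean region is a collar $[v_-,0)\times\Sigma$, which we have not closed off in the manner of \cite{HH}. The action (\ref{simple}) gives an explicit instance of the theorem on a finite interval, but the polynomials $m$ and $c_1$ of Proposition \ref{back} come from an approximation argument and are not explicit. Finally, we have shown that the relations (\ref{couplings}) are sufficient. Whether something like them is necessary, and whether the Lemma survives the addition of matter, are natural questions for further work.

\appendix

\section{Decomposition of the action}\label{reduction}

For the moment let $e,P,\omega$ and $d$ be four-dimensional. Put $\bar e=e-vP$ and $w=e-\frac v2P$. From (\ref{gauge}) we find $\bar V_aDV^a=\frac12N\,dv$ and
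\begin{gather*}
F^{ij}=-\epsilon^{ijk}\mathbb F^k,\qquad\mathbb F=R+w\times P,\qquad F^{i0}+F^{i4}=(DP+n\,dv\,P)^i,\\
F^{ia}\bar V_a=\bar T^i,\qquad\bar T=D\bar e+dv\left(\tfrac12P-ne\right).
\end{gather*}
The forms multiplying the six couplings in (\ref{S}) are then
\begin{align*}
a_1:&\quad-8\,\mathbb F\cdot\bar T,&a_3:&\quad d\big(2\CS(\omega)+4w\cdot(DP+n\,dv\,P)\big),\\
b_1:&\quad2(e\times e)\cdot\bar T+2N\,dv\,e\cdot\mathbb F,&b_2:&\quad-\tfrac12\,dv\,e\cdot De,\\
c_1:&\quad-2N\,dv\,[eee],&b_3:&\quad-(e\times e)\cdot\mathbb F-dv\,(e\cdot DP+2n\,e\cdot D\bar e).
\end{align*}

First set $e_v=P_v=\omega_v=0$. The time component of $\mathbb F$ is then $\dot\omega$, and that of $\bar T$ is $\dot e-v\dot P-\frac12P-ne$. Integration by parts gives (\ref{L}). For the $a_1$ term one uses
\begin{gather*}
\dot\omega\cdot D\bar e+R\cdot\dot{\bar e}\simeq\partial_v(R\cdot\bar e),\\
(w\times P)\cdot(\dot e-v\dot P)=[eP\dot e]-\tfrac v2\partial_v[ePP]+\tfrac{v^2}6\partial_v[PPP],
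\end{gather*}
where $\simeq$ means equality up to a spatially exact form.

For the couplings (\ref{couplings}) we have
\[
8a_1'+2b_1=\gamma\kappa-m,\qquad3b_1+2vb_1'=\tfrac12(\gamma\kappa-m)-\gamma'.
\]
With $2n=m\sigma-\kappa$, the Lagrangian (\ref{L}) becomes, up to boundary terms,
\begin{align*}
&[ee\dot\cA]-\tfrac\zeta2[eeP]+U[eee]+m\Big\{-(\gamma^2-v)\left(P\cdot R-\tfrac v6[PPP]\right)-\gamma\CS(\omega)+\gamma vP\cdot DP\\
&\qquad+(\gamma\sigma-1)\left(e\cdot R-\tfrac v2[ePP]\right)-(\gamma+v\sigma)e\cdot DP+\sigma e\cdot De+\gamma\sigma[eeP]\Big\}.
\end{align*}
Now substitute $D=\nabla-\gamma P\times$ and
\begin{align*}
R&=\cF-\gamma\nabla P+\tfrac12\gamma^2P\times P,\\
\CS(\omega)&\simeq\CS(\cA)-2\gamma P\cdot\cF+\gamma^2P\cdot\nabla P-\tfrac13\gamma^3[PPP].
\end{align*}
The coefficient of $P\cdot\nabla P$ in the braces is $\gamma(\gamma^2-v)-\gamma^3+\gamma v=0$. What remains is the expression in braces in (\ref{LA}), except that $-\rho\sigma P\cdot\nabla e$ is replaced by
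\begin{equation}
-\rho\sigma\,e\cdot\nabla P\simeq-\rho\sigma P\cdot\nabla e-\rho\,d\sigma\,(e\cdot P).\label{extra}
\end{equation}

It remains to restore the multipliers. The component $P_v=\lambda$ adds $dv\,\lambda\times\bar e$ to $\mathbb F$ and $v\,dv\,D\lambda$ to $\bar T$. Using the spatial identity $vD\mathbb F=\bar e\times D\bar e-e\times De$, we find that it contributes
\[
\lambda\cdot\big(\gamma D(e\times e)-vP\times(e\times e)\big)=\gamma\lambda\cdot\nabla(e\times e)-2\rho(\lambda\cdot e)(e\cdot P)
\]
to $L$. By rotational covariance $\omega_v$ contributes $\omega_v\cdot\nabla(e\times e)$. Together with the last term of (\ref{extra}), these give the terms in $\cA_v=\omega_v+\gamma\lambda$ and $\Lambda$, with $\Lambda$ as in (\ref{mult}).

Finally, write $e_v=\iota_\xi e$ for a spatial vector field $\xi$, and evaluate the four-form on $\partial_v-\xi$ instead of $\partial_v$. This subtracts the Lie derivative along $\xi$ from $\dot\cA$ and shifts the other multipliers. The result is the term $2(e_v\times e)\cdot\cF$.

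\section{Construction of the FRW background}\label{background}

We prove Proposition \ref{back}. Let $\gamma=1-v/4$ and $\beta\equiv\gamma-2v\gamma'=1+v/4$, so that $\rho=\beta^2$. We first find a solution for smooth functions $m$ and $u$, and then replace them by polynomials.

\emph{Near the transition.} Take $m=1$ and $c_1=0$ near $v=0$. Then $b_1(0)=-1/8$ and $u(0)=\zeta(0)=1/4$. Choose $c(0)=-1/4$, so that $x(0)=-1$ by (\ref{zero}). This gives a regular solution with $c<0$ and $x<0$ on a small interval $[v_-,|v_-|]$.

\emph{Continuation to $v=8$.} Put $Y=\gamma-vy$. For $v\neq0$, direct substitution gives
\begin{equation}
\ell=\frac m{v^3}\left(\frac\gamma3Y^3-\frac\rho2KY^2+\frac{\rho^2}6K^3\right)-\frac{\beta K}{2v^2}-\frac23\left(\frac\gamma v\right)'-\frac{N\cC}{2v},\label{ellY}
\end{equation}
together with $vc=\gamma K-Y$ and $mvx=\gamma N-m\rho K$. When $\cC=0$, the equations $\ell_p=0$ and $\dot y=-\frac32\ell$ become
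\begin{align}
2\rho cN&=\frac{m\rho}v(\rho K^2-Y^2)-\beta,\label{Neq}\\
v\dot Y&=Y+\frac mv\left(\frac\gamma2Y^3-\frac{3\rho}4KY^2+\frac{\rho^2}4K^3\right)-\frac34\beta K.\label{Yeq}
\end{align}

We prescribe the functions $\psi=K/Y$ and $\mu=mY^2>0$. Then (\ref{Yeq}) is linear and homogeneous in $Y$, so $Y$ stays smooth and positive. This determines $K$ and $m$. Equation (\ref{Neq}) determines $N$, and $\cC=0$ defines $u$. We obtain
\[
c=-\frac{Y(1-\gamma\psi)}v,\qquad NY=\frac{W}{2\rho(1-\gamma\psi)},\qquad W\equiv v\beta-\mu\rho(\rho\psi^2-1).
\]
The conditions $c<0$, $N>0$ and $x<0$ are therefore
\begin{equation}
\gamma\psi<1,\qquad W>0,\qquad\gamma W<2\rho^2\mu\psi(1-\gamma\psi).\label{ineq}
\end{equation}
The local solution satisfies them for small $v>0$. It also has $\psi>1/\beta$ there, by (\ref{Neq}), because $\beta+2\rho cN\to1/2$ as $v\to0$.

Extend $\psi$ smoothly to $(0,8]$ so that
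\[
\psi>1/\beta\ \text{ on }(0,4],\qquad\gamma\psi<1\ \text{ on }(0,8),\qquad\gamma\psi=1-s^2\ \text{ near }v=8.
\]
This is possible because $1/\beta<1/\gamma$ on $(0,4)$. The last two inequalities in (\ref{ineq}) are linear in $\mu$, and they have a positive solution at each $v\in(0,8]$:
\begin{itemize}
\item for $v\leq4$ we have $\rho\psi^2>1$ and $\psi>0$, and we choose $\mu$ so that $W$ is small and positive;
\item for $v>4$ we have $\gamma<0$, and any sufficiently small $\mu>0$ will do.
\end{itemize}
A partition of unity gives a smooth $\mu$ which satisfies them on $(0,8]$ and agrees with the local solution near $0$.

The resulting $m,u,y,p$ are smooth on $[v_-,8]$. At $v=8$ we have $\gamma=-1$ and $K=-Y<0$. The formulas above show that $c/s^2$, $s^2N$ and $s^2x$ have non-zero limits. So the solution is regular and ends in de Sitter space.

\emph{Polynomial couplings.} Fix a large integer $M$. Subtract from $m$ and $u$ polynomials with the same $M$-jets at $0$ and $8$, divide by $v^Ms^M$, and apply the Weierstrass theorem. For any $\epsilon>0$ this gives polynomials $\tilde m,\tilde u$ with
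\[
|\tilde m-m|+|\tilde u-u|\leq\epsilon|v|^Ms^M\qquad\text{on }[v_-,8].
\]
Define $\tilde b_1$ from $\tilde m$ by (\ref{couplings}). Its value at $0$ depends only on $\tilde m(0)$ and $\tilde m'(0)$, so it is still $-1/8$. Hence $\tilde c_1=(\tilde u+2\tilde b_1)/4v$ is a polynomial.

By (\ref{ellY}), $\ell$ changes by a polynomial in $(y,p,\sigma)$ with coefficients $O(\epsilon s^M)$. Let $y+y_1$ solve the new equations, with $y_1(0)=0$. We eliminate $p$ and $\sigma$ using (\ref{hess}), whose determinant is of order $s^4$. There is then an exponent $\nu$, independent of $M$, with the following property. As long as $|y_1|+\epsilon s^M\leq s^\nu/C$, the functions $p$ and $\sigma$ change by $O\big(s^{-\nu}(|y_1|+\epsilon s^M)\big)$, and
\[
\dot y_1=-3Hy_1+O\big(s^{-\nu}(y_1^2+\epsilon s^M)\big).
\]
Since $s^2H$ has a positive limit, $a^3s^{M-\nu}$ is increasing near $v=8$. Integration therefore gives
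\[
|y_1(v)|\leq Cs^{M-\nu}\left|\int_0^v\left(\epsilon+s^{-M}y_1^2\right)dv'\right| .
\]
For $M\geq2\nu$ and small $\epsilon$, a continuity argument yields $|y_1|\leq C\epsilon s^{M-\nu}$ on all of $[v_-,8)$. Hence $y$, $p$ and $\sigma$ change by $O(\epsilon s^{M-2\nu})$. Taking $M>2\nu+2$ and then $\epsilon$ small preserves every inequality and every limit required of the solution. This proves Proposition \ref{back}.

\end{document}
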